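# Logarithmic entanglement up to stretched-exponential sizes in periodically driven monitored free-fermionic systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A weakly monitored free-fermion chain shows logarithmic entanglement in simulations, and periodic driving changes the range of sizes over which this is seen. Existing estimates of that range rest on numerical fits or on replica field theory. We prove a lower bound directly from the stochastic Schrödinger equation. For a class of drives that includes square pulses and the undriven chain, the long-distance correlations are controlled by one explicit number $g$. When $g$ is large, typical steady-state trajectories have structure factor $\mathcal C(q)\simeq g|q|$ on all rings of size $g^2\le L\le\exp(g^a)$, where $a>0$ is an absolute constant. The number variance of $l$ sites is then $(2g/\pi)\ln(l/g)$ to leading order, and the entanglement entropy is at least $4\ln2$ times as large. Any crossover to an area law therefore occurs beyond every power of $g$. For a symmetric drive of amplitude $J$ and period $T$, the bound is a stretched exponential in $JT$, uniformly in measurement strengths $0<\gamma\le1/T$.

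## I. Introduction

Hopping spreads entanglement along a chain of fermions, while measuring the site occupations removes it. For free fermions, weak continuous monitoring already destroys the volume law [1]. What replaces it has been harder to settle. Simulations suggested a logarithmic phase ending in a Berezinskii–Kosterlitz–Thouless (BKT) transition [2]. The replica nonlinear sigma model (NLSM) predicts instead that the logarithm gives way to an area law at an exponentially large length [3,4].

Chatterjee and Modak [5] asked how a periodic modulation of the hopping affects this picture. On rings of up to about $10^3$ sites they found that slower driving favors entanglement. Their data for asymmetric pulses were compatible with either a BKT transition or a finite-size crossover. For symmetric pulses they found an area law beyond a size $L_c$, which they fitted by an exponential in the period.

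Chakrabarty, Mirlin and Poboiko [6] then derived the NLSM of the driven chain. They computed its bare coupling $g$, which is Eq. (7) below. From the one-loop renormalization group they predicted a crossover at a length of order $g\,e^{2\pi g}$ and no transition. Their analysis uses a continuation in the replica number and a loop expansion without error bounds. At large $g$, the predicted length is also far beyond the reach of simulations.

Here we prove that the logarithmic regime exists, has exactly the stiffness $g$ to leading order, and lasts at least up to $L=\exp(g^a)$. The proof treats the original lattice model, with one fermion flavor and Born-rule statistics, and it applies to individual trajectories. To our knowledge, no superpolynomial lower bound on the crossover length had been proved, with or without a drive. We do not reach the conjectured exponent $a=1$, and we do not prove the eventual area law.

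The general strategy comes from the theory of random band matrices [7–9]. One compares a stochastic matrix flow with its noise-free version and closes the estimates by continuity in time. The results of those works do not apply here, because the noise is diagonal and the hopping is deterministic. Our main additional tools are a doubling identity in momentum, which controls the coupling between distant length scales, and the dispersion of the hopping.

Section II defines the model. Section III analyzes the noise-free flow. Section IV states the main theorem, derives it from a local law, and discusses the dependence on the drive. Section V concludes, and the appendices contain the remaining proofs.

## II. Model and Methodology

On a ring of $L$ sites, let

$$H(t)=J(t)\sum_z\big(c_z^\dagger c_{z+1}+\mathrm{h.c.}\big),\tag{1}$$

where $J(t)$ is real, bounded and $T$-periodic. The square pulse of Ref. [5] equals $J$ for half a period and $-J+\epsilon$ for the other half, with $0\le\epsilon\le2J$. With independent standard Brownian motions $W_z$, the state obeys

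$$d|\psi\rangle=\Big[-iH\,dt-\frac\gamma2\sum_z(n_z-\langle n_z\rangle)^2dt+\sqrt\gamma\sum_z(n_z-\langle n_z\rangle)\,dW_z\Big]|\psi\rangle .\tag{2}$$

For lattice momenta $|q|\le\pi$, the structure factor of a trajectory is

$$\mathcal C(q)=\frac1L\sum_{x,y}e^{iq(x-y)}\big(\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle\big).\tag{3}$$

We write $V(l)$, $S(l)$ and $S_2(l)$ for the number variance, von Neumann entropy and second Rényi entropy of $l$ consecutive sites. An overline averages over trajectories and over the position of the block.

From now on time is measured in units of $1/\gamma$, while $J$ and $T$ keep their physical units. Let $K$ be the adjacency matrix of the ring and $\theta(t)=\int_0^{t/\gamma}J(u)\,du$. The orthonormal basis $\phi_{z,\theta}=e^{i\theta K}|z\rangle$ is called the *frame* $\theta$. In the interaction picture, the modes measured at time $t$ form the frame $\theta(t)$. We denote them by $\phi_z$ and their projectors by $e_z$, and we set $\Pi_tA=\sum_ze_zAe_z$.

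Let $P$ be the one-particle density matrix in this picture, and put $G=1-2P$ and $N=1-G^2$. Gaussian states stay Gaussian, and Wick's theorem gives

$$dG=(\Pi_tG-G)\,dt+\sum_z(Ge_zG-e_z)\,dW_z,\qquad\|G\|\le1 .\tag{4}$$

The same equation governs a mixed Gaussian state conditioned on the measurement record [1,10].

Define

$$\chi(t)=\int_t^\infty e^{-(r-t)}[\theta(r)-\theta(t)]\,dr,\qquad g=\tfrac12\langle\chi^2\rangle^{1/2}_{\rm period}.\tag{5}$$

We assume that, for some constant $C_0$, all $s,t$ and all intervals $I$,

$$|\theta(t)-\theta(s)|\le C_0\,g\,(1+|t-s|),\tag{6a}$$

$$\big|\{r\in[t,t+1]:\theta(r)\in I\}\big|\le C_0|I|/g.\tag{6b}$$

Thus the frame sweeps a range of order $g$ per unit time and does not stall. Appendix A shows that square pulses with $|\epsilon-J|\ge\eta J$ satisfy (6), with $C_0$ depending only on $\eta>0$. For them, in agreement with Ref. [6],

$$g=\frac1{2\gamma}\left[\frac{\epsilon^2}4+\Big(J-\frac\epsilon2\Big)^2\mathcal I\right]^{1/2},\qquad\mathcal I=1-\frac{\tanh(\gamma T/4)}{\gamma T/4}.\tag{7}$$

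The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Positive constants $c,C$ depend only on $C_0$.

## III. Noise-free model

For a fixed matrix $A$, Itô's formula gives

$$\begin{aligned}d(GAG)={}&\big[-2GAG+G\,\Pi(GAG)\,G+\Pi A+\Omega(A)\big]dt\\&+\sum_z\big[Ge_zGAG+GAGe_zG-e_zAG-GAe_z\big]dW_z,\end{aligned}\tag{8}$$

where

$$\Omega(A)=(\Pi G)AG+GA(\Pi G)-G\,\Pi(GA)-\Pi(AG)\,G .$$

Direct substitution shows that $\Omega(\Pi A)=0$ and $\Pi\,\Omega(A)=0$. If $\Omega$ and the noise are dropped, the map $A\mapsto GAG$ is replaced by a deterministic map $\mathcal M_t$ that solves the Riccati equation

$$\dot{\mathcal M}_t=-2\mathcal M_t+\mathcal M_t\Pi_t\mathcal M_t+\Pi_t,\qquad\mathcal M_0=0.\tag{9}$$

This plays the role of the ladder approximation of Refs. [3,6]. We also need the associated backward flow,

$$-\partial_sB_s=(\Pi_s\mathcal M_s-1)B_s,\qquad0\le s\le t.\tag{10}$$

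Matrices that transfer momentum $q$ form *sector* $q$, with inner product $(A,B)=L^{-1}\operatorname{tr}A^\dagger B$. This sector contains the plane waves

$$E^q_\theta=\sum_ze^{iqz}|\phi_{z,\theta}\rangle\langle\phi_{z,\theta}| .$$

Within it, $\Pi_t$ is the projector on $E_t:=E^q_{\theta(t)}$. Put

$$\kappa=g|q|,\qquad\sigma_q(t)=1-(E_t,\mathcal M_tE_t),\qquad\mu_q(t)=\min\Big\{1,\ \kappa+\frac1{1+t}\Big\}.$$

**Lemma 1.** Let $g$ be large and $L\ge g^2$.

(a) The map $\mathcal M_t$ is self-adjoint and completely positive, and it preserves sectors. It satisfies $\mathcal M_t1=t/(1+t)$ and

$$c\min(1,\kappa)\le\sigma_q(t)\le\frac1{1+t}+C\kappa.\tag{11}$$

(b) For $0<\kappa\le1$ and $t\ge1/\kappa$,

$$\sigma_q(t)=4\kappa\big[1+O(\sqrt\kappa+\gamma T\kappa+e^{-c\kappa t})\big].\tag{12}$$

(c) The map $B_t\mapsto B_s$ is completely positive. It multiplies the identity and the trace by $(1+s)/(1+t)$, so $\|B_s\|\le\frac{1+s}{1+t}\|B_t\|$. In sector $q$ it contracts $\|\cdot\|_2$ by the factor $e^{-c\min(1,\kappa)(t-s)}$. Moreover,

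$$B_s=e^{-(t-s)}B_t+\int_s^te^{-(r-s)}\Pi_r\mathcal M_rB_r\,dr,\qquad\mathcal M_sB_s=\int_0^se^{-(s-r)}\Pi_rB_r\,dr.\tag{13}$$

The proof is in Appendix B. The noise-free prediction is $\mathcal C(q)=\sigma_q/4\simeq g|q|$.

## IV. Many-body system

### A. The logarithmic regime

**Theorem 1.** There is an absolute constant $a>0$ with the following property. Assume (6), let $g\ge g_*(C_0)$, and let $L$ be even with

$$g^2\le L\le\exp(g^a).$$

Start (2) from any Slater determinant at half filling, for instance the Néel state. At each sufficiently late time, with probability at least $1-L^{-10}$, all $q\ne0$ satisfy

$$c\min(1,g|q|)\le\mathcal C(q)\le C\min(1,g|q|),\tag{14}$$

$$\left|\frac{\mathcal C(q)}{g|q|}-1\right|\le C\Big(g^{-1/64}+\sqrt{g|q|}+\gamma Tg|q|\Big).\tag{15}$$

At these times, for $g\le l\le L/2$,

$$\overline{V(l)}=\frac{2g}\pi\big[1+O(g^{-1/64})\big]\ln\frac lg+O\big(g\ln(2+\gamma T)\big),\tag{16}$$

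$$2\,\overline{V(l)}\le\overline{S_2(l)}\le(4\ln2)\,\overline{V(l)}\le\overline{S(l)}.\tag{17}$$

### B. Local law and proof of Theorem 1

Set

$$\lambda=\ln L,\qquad\delta=g^{-1/8},\qquad\Lambda=\delta^{-1/4},\qquad t_0=\Lambda L/g.$$

We write $x\prec y$, or $x=O_\prec(y)$, if $|x|\le C\lambda^ny$ with an absolute exponent $n$. Errors that can be made smaller than any chosen power of $1/L$ are *negligible* and are not displayed. An event holds *with overwhelming probability* if it fails with probability at most $e^{-\lambda^2}$.

Let $M$ be a continuous martingale with $M_0=0$ and quadratic variation $\langle M\rangle$ bounded by a power of $L$. The exponential martingale inequality, applied on dyadic ranges of $\langle M\rangle$, gives

$$|M|\prec\langle M\rangle^{1/2}\tag{18}$$

except with probability $e^{-\lambda^3}$.

We apply (18) to families indexed by boundedly many sites, momenta, final times and frame angles. Angles are treated as parameters independent of time. The integrands are then Lipschitz in the continuous parameters, with constants polynomial in $L$. A union bound over a polynomial net, together with Kolmogorov's continuity estimate, makes (18) simultaneous over each family.

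To compare different frames, define

$$w_t(\theta)=\exp\Big(-\frac{|\theta-\theta(t)|}{g\lambda^2}\Big),\qquad\mathcal V_t=\{w_t(\theta)\phi_{z,\theta}:z\in\mathbb Z_L,\ \theta\in\mathbb R\}.$$

The deviation from the noise-free model is $\mathcal F_t(A)=G_tAG_t-\mathcal M_tA$.

**Theorem 2 (local law).** Let the drive, $g$ and $L$ be as in Theorem 1, and let $G_0=0$. With overwhelming probability,

$$w_t(\theta)\,\big|\langle\phi,\mathcal F_t(E^q_\theta)\phi'\rangle\big|\le\delta\,\mu_q(t)\tag{19}$$

for all $t\le t_0$, all $q$ and $\theta$, and all $\phi,\phi'\in\mathcal V_t$.

The error is small relative to $\mu_q$, even though $\mu_q$ can be as small as a stretched exponential in $g$. Appendices C and D prove Theorem 2.

*Proof of Theorem 1.* We compare the pure trajectory with the state assigned by an observer who sees only the last $t_0$ units of the record.

The averaged state $\bar\rho$ obeys a dephasing Lindblad equation, which does not increase the Hilbert–Schmidt norm. A solution whose norm is constant over one period is diagonal in the occupations at all times. It then commutes with the hopping, so at fixed particle number it is a multiple of the identity. The period map is therefore a strict contraction on traceless matrices, and $\bar\rho$ converges to the maximally mixed half-filled state.

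Since $\binom L{L/2}\ge2^L/(L+1)$, at late times

$$p\,\bar\rho\le2^{-L}\mathbb 1,\qquad p=\frac1{2L+2}.$$

Take such a time as the new origin. The state $2^{-L}\mathbb 1$ is a mixture that contains our ensemble with weight $p$. Conditioned on the subsequent record, this mixture is a Gaussian state $\rho^{\rm m}$. Its matrix $G$ solves (4) with $G_0=0$. An event of probability $u$ for the mixture has probability at most $u/p$ in our ensemble, so (19) holds there too, except with probability $e^{-\lambda^2}/p$.

At time $t_0$, write $E=E_{t_0}$. Equation (19) gives

$$\operatorname{tr}N\le\frac{2g}\Lambda,\qquad\|[E,G]\|_2^2=2L\big[\sigma_q-\sigma_0+O(\delta\mu_q)\big].\tag{20}$$

Let $p_j$ be the eigenvalues of $P=(1-G)/2$, let $\tilde n_j$ be the corresponding occupation operators, and set $O=\sum_j(\tilde n_j-p_j)^2$. The one-particle density matrix $P_\psi$ of the true state is a projector, so $\|P_\psi-P\|_2^2=\langle\psi|O|\psi\rangle$. The $\tilde n_j$ are independent in $\rho^{\rm m}$, and therefore

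$$\operatorname{tr}\rho^{\rm m}e^O\le\prod_j\big[1+(e-1)p_j(1-p_j)\big]\le e^{\operatorname{tr}N/2}.$$

The state $\rho^{\rm m}$ is the conditional mean of the state of the mixture given the record. Jensen's inequality thus bounds the mean of $\exp(\langle O\rangle_\psi-\operatorname{tr}N/2)$ in our ensemble by $1/p$. Except with probability $e^{-\lambda^2}/p$,

$$\|P_\psi-P\|_2^2\le\tfrac12\operatorname{tr}N+\lambda^2\le Cg/\Lambda .$$

By Wick's theorem, $\mathcal C(q)=\|[E,G_\psi]\|_2^2/(8L)$. For $q\ne0$, Eq. (11) gives $L\sigma_q\ge cg$ and $\sigma_0\le C\sigma_q/\Lambda$. Replacing $G$ by $G_\psi$ in (20) therefore gives

$$\mathcal C(q)=\tfrac14\sigma_q(t_0)\big[1+O(\Lambda^{-1/2})\big].$$

Since $\kappa t_0\ge\Lambda$ and $\Lambda^{-1/2}=g^{-1/64}$, Lemma 1 yields (14) and (15).

Next, insert these bounds into

$$\overline{V(l)}=\frac1L\sum_{q\ne0}\overline{\mathcal C(q)}\,\frac{\sin^2(ql/2)}{\sin^2(q/2)}.$$

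The term $g|q|$, summed over $|q|\le1/g$, gives $(2g/\pi)\ln(l/g)+O(g)$. Bound the remainder by (15) for $g|q|\le(1+\gamma T)^{-1}$ and by (14) elsewhere. This proves (16).

Finally, let $x$ be an eigenvalue of $P_\psi$ restricted to the block, and put $y=x(1-x)$. Summing the elementary inequalities

$$2y\le-\ln(1-2y)\le(4\ln2)\,y\le-x\ln x-(1-x)\ln(1-x)$$

over these eigenvalues gives (17). ∎

### C. Dependence on the driving frequency and the asymmetry

Define $L_c$ as the smallest even $L\ge g^2(1+\gamma T)$ at which the long-time average of the finite-size stiffness $(L/2\pi)\,\overline{\mathcal C(2\pi/L)}$ is below $g/2$. Equation (15) gives

$$L_c>\exp(g^a).\tag{21}$$

*No drive.* For $\epsilon=2J$ we have $g=J/2\gamma$, so $L_c$ exceeds every power of $J/\gamma$ as $\gamma\to0$. Ref. [5] observed that the effective central charge begins to bend at a length scaling roughly as $\gamma^{-2}$. The stiffness is unchanged to leading order at any such power-law length.

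*Symmetric drive.* For $\epsilon=0$ and $\gamma T\le1$, $g$ is comparable to $JT$, and it tends to $JT/(8\sqrt3)$ as $\gamma T\to0$. For large $JT$ we obtain

$$L_c>\exp[c(JT)^a]\qquad\text{for all }0<\gamma\le1/T .$$

This is a rigorous, weaker form of the exponential growth fitted in Ref. [5]. By (16) and (17), any bound on the entropy that holds for all $L$ must be at least $c(JT)^{1+a}$.

*General pulses.* By (7), $g$ increases with $T$ for $\epsilon<2J$ and saturates when $\gamma T\gg1$. As a function of $\epsilon$, it is smallest at $\epsilon=2J\mathcal I/(1+\mathcal I)$. A small asymmetry therefore lowers the leading coefficient in (16).

## V. Conclusions

We have proved that the monitored chain, driven or undriven, has a self-averaging logarithmic regime of stiffness $g$ on all rings with $g^2\le L\le\exp(g^a)$. At large $g$, the leading behavior of $\mathcal C(q)$ on rings of polynomial size is thus that of a critical phase, whatever happens in the thermodynamic limit.

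The result is asymptotic. The exponent $a$ is small, we have not optimized it, and we make no quantitative claim at the parameters simulated in Refs. [5,6]. For the von Neumann entropy we obtain the lower bound $(8\ln2/\pi)g$ on the coefficient of the logarithm, whereas the NLSM predicts $(2\pi/3)g$. Condition (6b) excludes the pulse with $\epsilon=J$ and the sinusoidal drive, because their frames stall. Extending the proof to these drives, and to sizes $e^{cg}$, remains open.

## Appendix A: The square pulse

In this appendix $t$ is physical time. Put $\bar J=\epsilon/2$ and $\tilde J=J-\epsilon/2$, so that $J(t)=\bar J\pm\tilde J$. The function $\chi$ is the periodic solution of $\dot\chi=\gamma\chi-J(t)$. On the first half period,

$$\gamma\chi=\bar J+\tilde J\Big(1-\frac{2e^{\gamma(t-T/2)}}{1+e^{-\gamma T/2}}\Big),$$

and the second term changes sign under a shift by $T/2$. The identity $\gamma\langle\chi^2\rangle=\langle J\chi\rangle$ then gives (7). In particular, $g$ is comparable to $\bar J/\gamma+J\min(T,1/\gamma)$.

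Condition (6a) follows from

$$|\theta(t)-\theta(s)|\le\bar J|t-s|+\tilde J\min(T/2,|t-s|).$$

For (6b), note that $\theta$ is monotone on each half period, with speed at least $\eta J$. A window of length $1/\gamma$ meets at most $2+2/(\gamma T)$ half periods. Also, $\theta-\bar Jt$ varies by at most $\tilde JT/2$, so at most $2+2\tilde J/\bar J$ half periods visit a given angle. The normalized occupation density of $\theta$ in the window is therefore at most

$$\frac{2\gamma}{\eta J}\Big[1+\min\Big(\frac1{\gamma T},\frac{\tilde J}{\bar J}\Big)\Big]\le\frac C{\eta g}.$$

## Appendix B: Proof of Lemma 1

In momentum space,

$$E^q_\theta=\sum_ke^{i\theta\omega_k}|k+q\rangle\langle k|,\qquad\omega_k=-4\sin(q/2)\sin(k+q/2).$$

It follows that

$$\|E^q_\theta-E^q_{\theta'}\|\le2|q||\theta-\theta'|,\qquad(E^q_\theta,E^q_{\theta'})=J_0\big(4(\theta-\theta')\sin\tfrac q2\big),\tag{B1}$$

where $J_0$ is the Bessel function. The second formula has an error $O(e^{-cL})$ for $|\theta-\theta'|\le L/100$, by the Jacobi–Anger expansion.

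*Positivity and the lower bound.* Write (9) as

$$\mathcal M_t=\int_0^te^{-2(t-s)}(\Pi_s+\mathcal M_s\Pi_s\mathcal M_s)\,ds .$$

The Picard iterates are completely positive, preserve sectors, and are positive semidefinite on Hilbert–Schmidt space. Their norms are bounded by the solution $t/(1+t)$ of the scalar equation, which also gives $\mathcal M_t1$.

In sector $q$, let $\mathcal D=\int_{-\infty}^t2e^{-2(t-s)}\Pi_s\,ds$. The trace of $\mathcal D^2$ is an average of $|(E_s,E_{s'})|^2$. By (6), a fixed fraction of the pairs $(s,s')$ has $cg\le|\theta(s)-\theta(s')|\le Cg$. Since $|J_0(x)|\le1-c\min(1,x^2)$, we get $\|\mathcal D\|\le1-c\min(1,\kappa^2)$.

Let $n\le1$ be the supremum over $t$ of the norm of $\mathcal M_t$ in this sector. The integral equation gives $2n\le1-c\min(1,\kappa^2)+n^2$. Hence $1-n\ge c\min(1,\kappa)$, which proves the lower bound in (11).

*Part (c).* The bound on $n$ gives the contraction in sector $q$. The first formula in (13) is Duhamel's formula, and iterating it proves complete positivity. The identity and the trace both evolve by $\dot b=b/(1+s)$. The second formula in (13) follows from $\partial_s(\mathcal M_sB_s)=-\mathcal M_sB_s+\Pi_sB_s$.

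*The upper bound and part (b).* We may assume $\kappa\le1$. With $\Pi^\perp=1-\Pi$, the map $\Sigma=1-\mathcal M$ satisfies $0\le\Sigma\le1$ and

$$\dot\Sigma=-\Pi^\perp\Sigma-\Sigma\Pi^\perp+2\Pi^\perp-\Sigma\Pi\Sigma .$$

Put $\tilde E=\int_t^\infty e^{-(r-t)}E_r\,dr$ and $y=(\tilde E,\Sigma\tilde E)$. By (6a), the components of $\tilde E$ are those of $E_t$ multiplied by $1+i\omega_k\chi+O(\kappa^2)$. The mean of $\omega_k$ is zero, and its mean square is $8\sin^2(q/2)$. Consequently,

$$\partial_t\tilde E=\Pi^\perp\tilde E+O(\kappa^2)E_t,\qquad2(\tilde E,\Pi^\perp\tilde E)=4q^2\chi^2+O(\kappa^3).$$

By Cauchy–Schwarz, $(E_t,\Sigma\tilde E)=y+O(\kappa\sqrt y)$ and $\sigma_q=y+O(\kappa\sqrt y+\kappa^2)$. Differentiating $y$ now gives

$$\dot y=4q^2\chi^2-y^2+O\big(\kappa^3+\kappa^2\sqrt y+\kappa y^{3/2}\big).\tag{B2}$$

In particular, $\dot y\le C\kappa^2+C\kappa y-y^2$. For large $C'$, the function $(1+t)^{-1}+C'\kappa$ is a supersolution. This proves the upper bound in (11).

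For $t\ge1/\kappa$ we have $y=O(\kappa)$. Let $\zeta$ be a periodic primitive of $4q^2\chi^2-16\kappa^2$ with $\zeta=O(\gamma T\kappa^2)$. Then $z=y-4\kappa-\zeta$ satisfies

$$\dot z=-(y+4\kappa)(z+\zeta)+O(\kappa^{5/2}).$$

Integrating from $t=1/\kappa$ gives (12). ∎

## Appendix C: Dispersion and a priori bounds

At a given time, matrix elements and the word *diagonal* refer to the current frame. We write $\xi_z=\langle\phi_z,\xi\rangle$ and $G_{z\xi}=\langle\phi_z,G\xi\rangle$. The overlap of $\phi_{x,\theta}$ and $\phi_{y,\theta'}$ is negligible for $|x-y|\ge C(|\theta-\theta'|+\lambda^2)$.

Let $I$ be a time interval of length at most $\lambda^2$, and let $\theta$ be within $O_\prec(g)$ of the angles visited during $I$. The bound $J_0(x)^2\le C/(1+|x|)$ and (6b) give

$$\int_I|(E_s,E^q_\theta)|^2ds\prec\frac1{1+\kappa},\qquad\Big\|\int_I\Pi_s\,ds\Big\|_{\text{sector }q}\prec\frac1{\sqrt{1+\kappa}}.\tag{C1}$$

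The second estimate follows from the first by taking the trace of the square. We need two consequences.

First, for a matrix $Q\ge0$ and $0<\vartheta\le1$,

$$\int_I\|\Pi_sQ\|_2^2\,ds\prec\vartheta\|Q\|_2^2+\frac{(\operatorname{tr}Q)^2}{\vartheta^2g}.\tag{C2}$$

To see this, use (C1) in the sectors with $\kappa>\vartheta^{-2}$. Each remaining sector contributes at most $(\operatorname{tr}Q)^2/L$ to the integrand.

Second, let $\varphi$ be the normalized Gaussian on the ring of width $g/\Lambda$. Let $\|Q\|\le1$, and let $h_z(s)$ be the diagonal of $Q$ in the frame $\theta(s)$. For any block $\mathcal B$ of $\lceil g\rceil$ sites,

$$\int_I\frac1g\sum_{z\in\mathcal B}|h_z-(\varphi*h)_z|\,ds\prec\Lambda^{-1/4}.\tag{C3}$$

Indeed, $Q$ can be truncated to $O_\prec(g)$ sites around $\mathcal B$, after which $\|Q\|_2^2\prec g$. Then apply Cauchy–Schwarz, Parseval's identity and (C1), using $|1-\hat\varphi(q)|^2(1+\kappa)^{-1/2}\le C\Lambda^{-1/2}$.

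**Lemma 2.** Let $G_0=0$ and $t\le t_0$. Let $\phi,\phi'$ be vectors of frames within $O_\prec(g)$ of $\theta(t)$, and let $\xi$ be deterministic with $\|\xi\|\le1$. With overwhelming probability, simultaneously over families as in Sec. IV B,

$$|\langle\phi,G_t\phi'\rangle|\prec g^{-1/2},\qquad|\langle\phi,G_t\xi\rangle|\prec g^{-1/4}.$$

*Proof.* The averaged state is $2^{-L}\mathbb 1$. For deterministic Hermitian $A$, Jensen's inequality therefore gives $\mathbb E\,e^{\operatorname{tr}AG}\le e^{\|A\|_2^2/2}$.

Apply Duhamel's formula to (4). This sub-Gaussian bound and Minkowski's inequality control the drift $\operatorname{tr}[G\,\Pi(\xi\phi^\dagger)]$, while (18) controls the noise. The result is

$$|\langle\phi,G_s\xi\rangle|^2\prec\int_0^se^{-(s-r)}\sum_y\big(|G_{y\phi}|^2|G_{y\xi}|^2+|\phi_y|^2|\xi_y|^2\big)dr.\tag{C4}$$

Here and in the next formula, $\phi_y$ and $\xi_y$ denote components in the frame $\theta(r)$. Define

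$$\mathcal N(\xi)=\int_0^te^{-(t-r)}\sum_y|G_{y\xi}|^4dr,\qquad\mathcal N_0(\xi)=\int_0^te^{-(t-r)}\sum_y|\xi_y|^4dr.$$

Both are at most $1$. For a frame vector, Parseval's identity and (C1) give

$$\mathcal N_0(\phi)\prec\frac1L\sum_q\frac1{1+\kappa}\prec\frac1g.\tag{C5}$$

The sum in (C4) equals $\langle\phi,Q_r\phi\rangle$, where

$$Q_r=\sum_y\big(|G_{y\xi}|^2Ge_yG+|\xi_y|^2e_y\big)\ge0,\qquad\operatorname{tr}Q_r\le2 .$$

Take $\phi=\phi_{z,\theta(s)}$ in (C4), square, sum over $z$ and integrate over $s$. By (C2),

$$\mathcal N(\xi)\prec\int_0^tdr\,e^{-(t-r)}\int_r^t\|\Pi_sQ_r\|_2^2\,ds\prec\vartheta\big[\mathcal N(\xi)+\mathcal N_0(\xi)\big]+\frac1{\vartheta^2g}.$$

Choose $\vartheta$ to be a sufficiently high inverse power of $\lambda$, and absorb the term $\vartheta\mathcal N$. This gives $\mathcal N\prec\mathcal N_0+1/g$. Cauchy–Schwarz in (C4), with (C5), proves both claims. ∎

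## Appendix D: Proof of the local law

We work on the event where Lemma 2 and all uses of (18) hold. The rest of the argument is pathwise.

The ratio of the two sides of (19), maximized over the parameters, is continuous in $t$ and vanishes at $t=0$. Assume that (19) holds on $[0,t]$. We will improve it at time $t$ by a factor $O_\prec(\delta^{1/128})$. For small $a$ and large $g$ this factor is below $1/2$, so the ratio never reaches $1$.

At time $s$, call a frame $\theta(r)$ *near* if $|r-s|\le\lambda^2$. By (6a), near frames have weight $w_s\ge c$, and $w_r$ is comparable to $w_s$ for such $r$. Frames farther than $g\lambda^4$ from $\theta(s)$ have negligible weight. Call a matrix *banded* if its entries are negligible beyond distance $O_\prec(g)$ from the diagonal.

### 1. The fluctuation matrix

Fix $q$ and $\theta$. Solve (10) with $B_t=w_t(\theta)E^q_\theta$, and set

$$X_s=\mathcal F_s(B_s),\qquad\mu=\mu_q(t),\qquad m=\delta\mu .$$

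We have $\frac{1+s}{1+t}\mu_q(s)\le\mu$. Inserting (19) into the first formula of (13) therefore gives

$$|\langle\phi,X_s\phi'\rangle|\le Cm\qquad(s\le t;\ \phi,\phi'\in\mathcal V_s).\tag{D1}$$

Every statement about $X$ also holds for $X^\dagger$, by the replacement $q\to-q$.

By (13), both $B_s$ and $\mathcal M_sB_s$ are exponentially weighted superpositions of plane waves. They are thus banded, and by (B1) their off-diagonal parts have norm $O_\prec(\kappa)$. Writing $E=E_s$, a special case is

$$\mathcal M_sE=(1-\sigma_q(s))E+O_\prec(\kappa).\tag{D2}$$

With $\beta=(E,B_s)$, we obtain

$$B_s=\beta E+R,\quad\mathcal M_sB_s=\beta E+R',\quad|\beta|\mu_q(s)\le\mu,\quad\|R\|+\|R'\|\prec\mu,\tag{D3}$$

where $R$ and $R'$ are deterministic and banded. Equations (8)–(10) give $X_0=0$ and

$$dX=\big[-X+G(\Pi X)G+\Omega\big]ds+\sum_z\Xi_z\,dW_z,\tag{D4}$$

$$\Xi_z=Ge_zX+Xe_zG+Y_z,\qquad Y_z=Ge_zR'+R'e_zG-GRe_z-e_zRG .$$

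Here $\Omega=\Omega(R)$. By Lemma 2,

$$\Omega=D_1G+GD_2,\qquad D_i\text{ banded},\qquad\|D_i\|\prec g^{-1/4}\mu=\delta m.\tag{D5}$$

### 2. Locality of $G$

In this subsection $q$ is arbitrary. Let $\Theta_q=GEG-E$, so that $\Theta_0=-N$. Both $\|\Theta_q\phi\|^2$ and $\|[G,E]\phi\|^2$ are at most $-2\operatorname{Re}\langle E\phi,\Theta_q\phi\rangle$.

If $\phi$ is a vector of a near frame centered at $x$, then $E\phi=e^{iqx}\phi+O_\prec(\kappa)$. Equations (11), (19) and (D2) give

$$\|\Theta_q\phi\|^2+\|[G,E]\phi\|^2+\|N^{1/2}\phi\|^2\prec\mu_q(s).\tag{D6}$$

The same equations show that, for $\phi\in\mathcal V_s$ centered at $x$,

$$\sum_z[1-\cos q(z-x)]\,|G_{z\phi}|^2=\langle\phi,G^2\phi\rangle-\operatorname{Re}e^{-iqx}\langle\phi,GEG\phi\rangle\prec\kappa+\delta\mu_q(s).$$

The average of $1-\cos qy$ over lattice momenta $|q|\le C/\rho$ is at least $1/2$ when $\rho<|y|\le L/2$. Therefore

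$$\sum_{|z-x|>\rho}|G_{z\phi}|^2\prec\frac g\rho+\frac\delta{1+s}.\tag{D7}$$

The same argument bounds the tail of the nonnegative diagonal of $\mathcal M_s(\phi\phi^\dagger)$.

Combining (D7) with Lemma 2, we find for $0\le v_z\le1$ and $\rho\ge g$ that

$$\sum_z|G_{z\phi}|^2v_z\prec\frac1g\sum_{|z-x|\le\rho}v_z+\frac g\rho+\delta.\tag{D8}$$

If $\varphi*v\prec\vartheta$ everywhere, with $\vartheta\le1$, the choice $\rho=g\vartheta^{-1/2}$ makes the right side $O_\prec(\sqrt\vartheta+\delta)$.

### 3. Smooth probes

A *probe launched at $t_1\le t$* is the solution $A_r$ of (10) with $A_{t_1}=\sum_y\varphi(y-x)e_y$ for some site $x$. For $r\le s\le t_1$, put

$$\nu=\frac\Lambda{1+s-r},\qquad\alpha^2=\frac\nu g,\qquad\tilde\nu=\nu+\frac1{1+r}.$$

Then $\int_0^s\tilde\nu\,dr\prec\Lambda$.

By Lemma 1(c), $A_r$ is a combination of matrices $b\ge0$ with $\operatorname{tr}b\le1$, each diagonal in a near frame. The weights are nonnegative and sum to at most one. The Fourier coefficients of each $b$ are bounded by

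$$\hat\varphi(q)\exp\big[-c\min(1,g|q|)(s-r-\lambda^2)_+\big].$$

They are thus negligible for $|q|>k:=\lambda^4\nu/g$. Our choice of $t_0$ ensures that $k\ge1/L$.

We claim that each $b$, and hence $A=A_r$, satisfies

$$\|A\|\prec\alpha^2,\quad\|A\|_2\prec\alpha,\quad\|A-\Pi A\|_1\prec\nu,\quad\|\Pi\mathcal F(A)\|_1\prec\sqrt\delta\,\tilde\nu.\tag{D9}$$

The first two bounds follow from the Fourier support and the trace bound. For the others, periodize

$$f(y)=\frac{\sin2ky}{\pi y}\,e^{-k^2y^2/2\lambda^2}.$$

Up to negligible errors, $b=f*b$, the support of $f$ lies in $|y|\le\lambda^2/k$, and the support of $\hat f$ lies in $|q|\le3k$. Also $\sum|f|\prec1$ and $\sum|\nabla f|\prec k$.

It follows that $\|[K,b]\|_1\prec k$. Rotating $b$ to the current frame therefore changes it by $O_\prec(gk)$ in trace norm. This is the third bound.

For the fourth, it suffices to replace $b$ by a translate of $f$. By (19), each diagonal entry of $\mathcal F(f)$ is $O_\prec(k\delta\tilde\nu)$. Use this within distance $\rho=\lambda^3\delta^{-1/2}/k$ of the center, and use (D7) beyond it. The total is

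$$O_\prec\Big(\rho k\delta\tilde\nu+\frac g\rho+\frac\delta{1+r}\Big)=O_\prec(\sqrt\delta\,\tilde\nu).$$

### 4. Coupling between length scales

Using (D6) alone would give $\sqrt\mu$ in the next estimate. The full factor $\mu$ is what allows $L$ to exceed every power of $g$.

A *weighted shift* is a matrix $\sum_zZ_z|\phi_{z,\theta}\rangle\langle\phi_{z+j,\theta}|$, with $\theta$ near and $|j|\prec g$.

**Lemma 3.** Let $\Gamma$ be $1$, $G$ or $GDG$, where $D$ is diagonal and $\|D\|\le1$. For weighted shifts $Z,Z'$,

$$|\operatorname{tr}(XZ\Gamma Z')|\prec\mu\|Z\|_2\|Z'\|_2 .$$

If one of $Z,Z'$ is only banded, the bound holds with an extra factor $\sqrt g$.

*Proof.* Fix $\Gamma$ and the frames and shifts of $Z,Z'$. Let $u(q)$ be the supremum of $|\operatorname{tr}(\Theta_qZ\Gamma Z')|$ over coefficients with $\|Z\|_2=\|Z'\|_2=1$. Then $u\le2$. We claim that

$$2u(q)\le u(2q)+O_\prec(\mu_q(s)).\tag{D10}$$

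This is trivial for $\kappa\ge1$. Otherwise, expanding $[G,E]^2$ gives the doubling identity

$$\Theta_{2q}=\Theta_qE+E\Theta_q+ENE-[G,E]^2.$$

Multiply it by $E^{-1}Z\Gamma Z'$ and take the trace.

By (B1), $\|[E,Z]\|_2\prec\kappa$. Likewise, $E^{\pm1}Z$ is within $O_\prec(\kappa)$, in the same norm, of a normalized weighted shift of the same type. By (D6), multiplying $Z$ or $Z'$ on either side by $\Theta_q$, $[G,E]$ or $N^{1/2}$ gives Hilbert–Schmidt norm $O_\prec(\sqrt{\mu_q})$.

The left side of the traced identity is thus at most $u(2q)+O_\prec(\kappa)$ in modulus. The last two terms on the right are $O_\prec(\mu_q)$, by Cauchy–Schwarz. The first term is $\operatorname{tr}(\Theta_qZ\Gamma Z')$. The second differs from it by

$$\operatorname{tr}\big(\Theta_qE^{-1}Z[\Gamma,E]Z'\big)+O_\prec(\kappa).$$

In each term of $[\Gamma,E]$, the commutator $[G,E]$ stands next to one of $Z,Z'$. Pair it with that factor, and pair $\Theta_q$ with the other. Cauchy–Schwarz again gives $O_\prec(\mu_q)$, which proves (D10).

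Iterate (D10) $\lceil\log_2L\rceil$ times. Since $\mu_{2q}\le2\mu_q$ and $\mu_q\ge1/L$, we obtain $u(q)\prec\mu_q(s)$.

By (D3), $X=\beta\Theta_q+GRG-R'$, which gives the first claim. A banded matrix is an orthogonal sum of $O_\prec(g)$ weighted shifts, which gives the second. ∎

By duality, every probe satisfies

$$\|\Pi(XAG)\|_2+\|\Pi(GAX)\|_2\prec\mu\alpha.\tag{D11}$$

### 5. Improving the bound

We use $g^{-1}=\delta^8$ and $\mu=m/\delta$ throughout.

**Step 1: averaged diagonal entries.** For a probe launched at $s$,

$$d\operatorname{tr}(AX)=\big\{\operatorname{tr}[X\,\Pi\mathcal F(A)]+\operatorname{tr}[(A-\Pi A)\Omega]\big\}dr+\sum_z\operatorname{tr}(A\Xi_z)\,dW_z .$$

By (D1), (D5) and (D9), the drift is $O_\prec(\sqrt\delta\,\tilde\nu m)$. By (D3) and (D11), the quadratic variation grows at rate $O_\prec(\mu^2\alpha^2)$. Integration gives, for all $x$ and $s\le t$,

$$\Big|\sum_y\varphi(y-x)X_{yy}(s)\Big|\prec\Lambda\sqrt\delta\,m+\sqrt\Lambda\,\delta^3m\prec\delta^{1/4}m.\tag{D12}$$

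**Step 2: squared entries averaged over both indices.** Let $A,A'$ be probes launched at times $\ge s$, and put $F=\operatorname{tr}(AXA'X^\dagger)$. By (D1), both $F$ and the diagonal entries of $XA'X^\dagger$ and $X^\dagger AX$ are at most $Cm^2$.

Itô's formula gives the drift of $F$ as

$$\begin{aligned}&\operatorname{tr}[XA'X^\dagger\,\Pi\mathcal F(A)]+\operatorname{tr}[X^\dagger AX\,\Pi\mathcal F(A')]+2\operatorname{Re}\sum_z(XA'G)_{zz}(X^\dagger AG)_{zz}\\&+2\operatorname{Re}\operatorname{tr}\big[A\{G(\Pi X)G+\Omega\}A'X^\dagger\big]+\sum_z\operatorname{tr}(AY_zA'Y_z^\dagger)\\&+2\operatorname{Re}\sum_z\operatorname{tr}\big[A(Ge_zX+Xe_zG)A'Y_z^\dagger\big].\end{aligned}\tag{D13}$$

We bound its six terms in order.

- The first two are $O_\prec(\sqrt\delta\,\tilde\nu m^2)$, by (D9).
- The third is $O_\prec(\mu^2\alpha^2)$, by (D11).
- For the fourth, use Lemma 3 with $\Gamma\propto G(\Pi X)G$, and with the banded matrices $AD_1$ and $D_2A'$. This gives $O_\prec(\sqrt g\,\mu^2\alpha^2)$.
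- Each summand of $Y_z$ has the form $Ue_zU'$, with $\|U\|\|U'\|\prec\mu$. The fifth term is bounded by a constant times sums $\sum_z(U^\dagger AU)_{zz}(U'A'U'^\dagger)_{zz}$, each of which is $O_\prec(\mu^2\|A\|_2\|A'\|_2)$.
- The sixth consists of the sums $\sum_z(XA'U'^\dagger)_{zz}(U^\dagger AG)_{zz}$ and $\sum_z(GA'U'^\dagger)_{zz}(U^\dagger AX)_{zz}$. Bound the diagonal containing $X$ by duality from the banded case of Lemma 3. Bound the other diagonal by its Hilbert–Schmidt norm. Exactly one factor $R$ or $R'$ occurs, so the result is $O_\prec(\sqrt g\,\mu^2\alpha^2)$.

Since $\sqrt g\,\mu^2\alpha^2=\delta^2\nu m^2$, the whole drift is $O_\prec(\sqrt\delta\,\tilde\nu m^2)$.

The noise coefficients of $F$ are $2\operatorname{Re}\operatorname{tr}(A\Xi_zA'X^\dagger)$. Cauchy–Schwarz gives

$$\sum_z|(XA'X^\dagger AG)_{zz}|^2\le\max_z(XA'X^\dagger)_{zz}\,\|A\|F,\tag{D14}$$

and the term from $Xe_zG$ is symmetric. The terms from $Y_z$ contribute $O_\prec(\mu^2\|A\|\|A'\|F)$. The quadratic variation thus grows at rate $O_\prec(\mu^2m^2\alpha^2)=O_\prec(\delta^6\nu m^4)$. Hence

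$$F(s)\prec\delta^{1/4}m^2.\tag{D15}$$

**Step 3: squared entries averaged over one index.** Let $A$ be a probe launched at $s$. Take $A'_r=e^{-(s-r)}\phi\phi^\dagger$ with $\phi\in\mathcal V_s$. Only times $r\ge s-\lambda^2$ matter.

Put $v_z=(X^\dagger AX)_{zz}$. Then $v_z\le Cm^2$, and (D15) gives $\varphi*v\prec\delta^{1/4}m^2$. By (D8),

$$\sum_z|G_{z\phi}|^2v_z\prec\delta^{1/8}m^2.\tag{D16}$$

Formula (D13) remains valid with $\mathcal F(A')$ replaced by $GA'G$. Its terms are now bounded as follows.

- The first integrates to $O_\prec(\delta^{1/4}m^2)$, as before.
- The second is bounded by (D16).
- The third is $O_\prec(m\mu\alpha)$, because $\|\Pi(XA'G)\|_2\le Cm$.
- The fourth is at most $Cm\|A\|^{1/2}\sqrt F\prec\alpha m^2$.
- The fifth is $O_\prec(\mu^2\alpha)$.
- The sixth is $O_\prec(m\mu\sqrt\alpha)$, by Cauchy–Schwarz against the fifth.

Since $\alpha\le\delta^{7/2}$, the last four are $O_\prec(\delta^{3/4}m^2)$.

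In the quadratic variation, only the term from $Xe_zG$ needs a new estimate. It satisfies

$$\sum_z|(GA'X^\dagger AX)_{zz}|^2\le Cm^2\sum_z|G_{z\phi}|^2v_z\prec\delta^{1/8}m^4 .$$

We conclude that

$$\sum_y\varphi(y-x)\,|X_{y\phi}(s)|^2\prec\delta^{1/16}m^2.\tag{D17}$$

**Step 4: noise in a single entry.** Let $\phi,\phi'\in\mathcal V_s$ and apply Duhamel's formula to (D4). By (D8) and (D17),

$$\sum_z|G_{z\phi}|^2|X_{z\phi'}|^2\prec\delta^{1/32}m^2.$$

This bounds the quadratic variation from $Ge_zX$, and the term $Xe_zG$ is treated in the same way.

The first two terms of $Y_z$ contribute $O_\prec(\mu^2/g)$, by Lemma 2. The last two contribute $O_\prec(\mu^2g^{-1/2})=O_\prec(\delta^2m^2)$, by (C5). Finally, $\|\Omega\|\prec\delta m$. With $Q_r=G_r(\Pi_rX_r)G_r$, we therefore have

$$\langle\phi,X_s\phi'\rangle=\int_0^se^{-(s-r)}\langle\phi,Q_r\phi'\rangle\,dr+O_\prec(\delta^{1/64}m),\qquad\|Q_r\|\le Cm.\tag{D18}$$

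**Step 5: drift in a single entry.** Split the diagonal of $X_s$ into its convolution with $\varphi$ and the remainder. The first part is bounded by (D12). For the remainder, insert (D18), exchange the time integrals, and apply (C3) to each $Q_r$. Since $\Lambda^{-1/4}=\delta^{1/16}$, every block $\mathcal B$ of $\lceil g\rceil$ sites satisfies

$$\int_0^te^{-(t-s)}\frac1g\sum_{z\in\mathcal B}|X_{zz}(s)|\,ds\prec\delta^{1/64}m.\tag{D19}$$

For $\phi,\phi'\in\mathcal V_t$,

$$|\langle\phi,Q_s\phi'\rangle|\le\frac12\sum_z\big(|G_{z\phi}|^2+|G_{z\phi'}|^2\big)|X_{zz}|.$$

Apply (D8) with $\rho=g\delta^{-1/128}$, and integrate using (D19). Equation (D18) at $s=t$ becomes

$$|\langle\phi,X_t\phi'\rangle|\prec\delta^{1/128}\,\delta\mu_q(t).$$

This is the required improvement of (19), and Theorem 2 follows. ∎
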